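# Strict hyperbolicity and dispersive shocks of arbitrary strength in the regularized continuum model of the granular chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper we study the Whitham modulation equations of the regularized continuum model of a granular chain with contact force $r^p$. Yang, Biondini, Chong and Kevrekidis derived these equations and asked whether they are strictly hyperbolic and genuinely nonlinear. We prove that they are strictly hyperbolic at every periodic wave of positive strain, for every real $p>1$, and that their second characteristic field is not genuinely nonlinear. Next, for $1<p\le2$, which includes the Hertz law, we prove that the third field is genuinely nonlinear everywhere. We then construct a dispersive shock wave (DSW) solution of the modulation equations for every pair of strains $r^->r^+>0$. Finally, we show that the DSW fitting formulas fail for strong shocks.

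## 1. Introduction

A sudden compression of a granular chain produces an expanding oscillatory front, known as a dispersive shock wave. Following Whitham [1] and Gurevich and Pitaevskii [2], one describes it by a self-similar solution of modulation equations. This solution joins small-amplitude waves at the trailing edge to a solitary wave at the leading edge. Without integrability its existence is usually assumed, and its edges are estimated by El's DSW fitting method [3].

Yang, Biondini, Chong and Kevrekidis [4] carried out this program for a regularized continuum model of the chain, and found good agreement with lattice simulations. They assumed strict hyperbolicity and genuine nonlinearity of the modulation system, and posed both as an open problem. Later works applied DSW fitting to related models [5, 6].

The closest work is that of Hoefer and Vainchtein [7], who considered the same equation with quadratic and cubic forces. They examined both properties analytically in the harmonic and solitary-wave limits, and numerically elsewhere, and found regions where each fails. Hur and Pandey [8] proved modulational stability at small amplitude for a quadratic force. Both limits have also been analyzed for a general class of Hamiltonian equations [9]. As in [9], our starting point is the Hessian of the action integral of the wave.

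In the present work we treat all amplitudes and non-integer exponents, with no use of explicit solutions. The outline is as follows. Section 2 introduces the model, and section 3 collects properties of its periodic waves. In section 4 we reduce the characteristic problem to a pencil of quadratic forms. Sections 5 and 6 deal with strict hyperbolicity (Theorem 1) and genuine nonlinearity (Theorem 2). In section 7 we construct the DSWs (Theorem 3) and compare them with DSW fitting. Section 8 contains concluding remarks, and two estimates are deferred to the appendices.

## 2. Models and theoretical setup

The strains of the chain obey $\ddot r_n=r_{n+1}^p-2r_n^p+r_{n-1}^p$, with $p>1$. The continuum model of [4], obtained by Rosenau's regularization [10], is $r_{tt}-\frac{\epsilon^2}{12}r_{xxtt}=(r^p)_{xx}$. Rescaling $x$ and $t$ by the same factor gives

$$r_{tt}-r_{xxtt}=f(r)_{xx},\qquad f(r)=r^p .\tag{2.1}$$

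As in [4], the chain stays in contact, so strains are positive. By reflection it suffices to consider right-moving waves. Equation (2.1) is invariant under multiplying strains by $\mu$ and speeds by $\mu^{(p-1)/2}$. Linear waves of wavenumber $K$ on a background $r$ have phase speed $c$ given by $c^2=f'(r)/(1+K^2)$, and group velocity $c^3/f'(r)$.

We put $\Phi(r)=r^{p+1}/(p+1)$ and $\Phi(R|r)=\Phi(R)-\Phi(r)-f(r)(R-r)$. Square brackets denote divided differences.

## 3. Periodic traveling wave solutions

### 3.1 Parametrization and averages

A traveling wave $r=R(t-x/c)$ satisfies

$$\Big(\frac{dR}{dt}\Big)^2=D(R):=2\big(E+bR+\sigma R^2-\Phi(R)\big),\qquad \sigma=c^2/2,$$

with constants $E,b$. We write $V'=-D'/2=f-c^2R-b$, where primes denote $d/dR$. If the wave oscillates between simple roots $0<B<A$ of $D$, then

$$D=wg,\qquad w=(A-R)(R-B),\qquad g=F-c^2,\qquad F(R)=2\Phi[A,B,R].$$

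Since $F>0$ and $F'>0$, the set of positive periodic waves is

$$\mathcal W=\{(A,B,c):\ 0<B<A,\ \ 0<c^2<F(B)\}.$$

We set $R=r_0+a\tau$, with $r_0=(A+B)/2$ and $a=(A-B)/2$.

Let $T$ be the temporal period. For $\phi$ analytic near $[B,A]$, define by integration around that segment

$$\overline\phi=\frac1T\oint\frac{\phi\,dR}{D^{1/2}},\qquad H(\phi)=-\frac1T\oint\frac{\phi\,dR}{D^{3/2}},\qquad \hat H(\phi)=\frac3T\oint\frac{\phi\,dR}{D^{5/2}} .$$

Thus $\overline\phi$ is the average over a period. We write $\beta=\overline R$, $y=R-\beta$ and $v=\overline{y^2}$. Directly, or by integration by parts,

$$H(D\phi)=-\overline\phi,\qquad H(V'\phi)=\overline{\phi'},\qquad \overline{V'}=0,\qquad \overline{RV'}=\overline D.\tag{3.1}$$

In particular, $H(\phi)<0$ if $\phi\not\equiv0$ is nonnegative on $[B,A]$ and vanishes at both ends.

Let $\langle\cdot\rangle$ be the average over $\theta$ with $\tau=\cos\theta$, and put $G=g^{-3/2}$ and $N=\langle g^{-1/2}\rangle$. Integrating by parts with $(w^{1/2})''=-a^2w^{-3/2}$ and $(w^{3/2})''''=9a^4w^{-5/2}$ gives

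$$N\overline\phi=\langle\phi g^{-1/2}\rangle,\quad NH(\phi)=\langle(1-\tau^2)(\phi G)''\rangle,\quad 3N\hat H(\phi)=\langle(1-\tau^2)^2(\phi g^{-5/2})''''\rangle.\tag{3.2}$$

These expressions are analytic in $(r_0,a,c)$ and even in $a$, including at $a=0$ and $c=0$. With $\Omega=f'(r_0)-c^2$ we have, up to $O(a^2)$,

$$H(1)=\frac{5f''^2-3\Omega f'''}{24\Omega^3},\qquad H(y)=-\frac{f''}{2\Omega^2},\qquad H(y^2)=\frac1\Omega,\qquad H(y^3)=0.\tag{3.3}$$

Up to $O(a^4)$, we have $H(y^4)=3a^2/(2\Omega)$ and $v=a^2/2$.

### 3.2 Basic inequalities

Throughout, $q$ denotes a real polynomial in $R$ of degree at most one.

**Lemma 1.** *For every wave in $\mathcal W$:*

- (a) $\overline{(1-\tau^2)q^2}\le\frac23\overline{q^2}$;
- (b) $H(y)\le0$;
- (c) $FF''\le2F'^2$ *on* $[B,A]$;
- (d) *if $p\le2$, then $g$ is concave, $H(q^4)\ge0$ and $\hat H(q^6)\ge0$.*

*Proof.* (a) The function $D'^2-2DD''$ is positive at $B$ and has derivative $4Df''\ge0$. Hence $\sqrt D$ is concave, and $\psi=q^2/\sqrt D$ is convex. Since $(w^2)''=4(2a^2-3w)$,

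$$4\int_B^A(2a^2-3w)\psi\,dR=\int_B^Aw^2\psi''\,dR\ge0 .$$

(b) Let $\chi=-D^{-1/2}\int_B^RyD^{-1/2}dR$. Because $\overline y=0$, this function is analytic on $[B,A]$ and positive inside. It solves $V'\chi-D\chi'=y$, so $H(y)=2\overline{\chi'}$ by (3.1).

The function $W=D^{3/2}\chi'$ vanishes at $A$ and $B$, and $W'=D^{1/2}(V''\chi-1)$. Suppose that $W>0$ on a maximal interval. Then $V''\chi>1$ at some point of it. To the right of that point, $V''$ and $\chi$ are positive and increasing, so $W$ increases and cannot return to zero. This contradiction gives $\chi'\le0$.

Parts (c) and (d) are proved in Appendix A. ∎

## 4. Whitham modulation equations

Let $-\gamma$ be the mean particle velocity and $J=T\overline D$ the action. In our notation the averaged Lagrangian of [4] is

$$\mathcal L=\tfrac12\gamma^2-\sigma\beta^2-b\beta+\frac{\omega}{2\pi}J-E,\qquad \omega=2\pi/T=ck .$$

It yields the modulation system

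$$\begin{aligned}\beta_t+\gamma_x&=0,&\qquad \gamma_t+(c^2\beta+b)_x&=0,\\ \Big(\frac1{cT}\Big)_t+\Big(\frac1T\Big)_x&=0,&\qquad (J+c^2Tv)_t+(c^3Tv)_x&=0.\end{aligned}\tag{4.1}$$

We identify a variation of the wave with the polynomial

$$P=\delta E+\delta b\,R+\delta\sigma\,R^2=P_0+P_1y+P_2y^2,$$

so that $\delta D=2P$. Differentiation under the integral sign gives

$$\delta T=TH(P),\qquad \delta J=T\overline P,\qquad \delta\beta=H(Py),\qquad \delta(Tv)=TH(Py^2).$$

Also $\delta c=P_2/c$ and $\delta(c^2\beta+b)=c^2\delta\beta+P_1$.

For a characteristic speed $\lambda$, put

$$z=\frac\lambda c,\qquad \zeta=\frac z{1-z},\qquad \eta=1+2\zeta=\frac{1+z}{1-z},\qquad m=\frac1{1-z^2}=\frac\eta4+\frac12+\frac1{4\eta}.$$

The first equation of (4.1) gives $\delta\gamma=\lambda\,\delta\beta$. The other three become

$$c^2H(P)=\zeta P_2,\qquad c^2H(Py)=-mP_1,\qquad c^2H(Py^2)=\zeta P_0-3vP_2,\tag{4.2}$$

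after division by $1-z$, $1-z^2$ and $1-z$, respectively. Equations (4.2) say that $P$ lies in the kernel of the quadratic form

$$Q(P)=c^2H(P^2)+3vP_2^2-2\zeta P_0P_2+mP_1^2 .$$

We now make the dependence on the speed linear. Let $\Delta(P)=P_1^2-4P_0P_2$ be the discriminant, and let

$$\Lambda(\phi)=c^2H(\phi)+\tfrac14\overline{\phi''}.$$

We have $\frac14\overline{(P^2)''}=\frac12P_1^2+P_0P_2+3vP_2^2$. Define a form on $\mathbb R^4$ by

$$\mathcal M_\eta(P,\xi)=\Lambda(P^2)+\xi P_1+\eta\big(\tfrac14\Delta(P)-\xi^2\big).\tag{4.3}$$

Then $\mathcal M_\eta=Q(P)-\eta\,(\xi-P_1/(2\eta))^2$, so $\det\mathcal M_\eta=-\eta\det Q$. Hence the characteristic polynomial of (4.1) is a nonzero multiple of $(1-z)^4\det\mathcal M_\eta$.

## 5. Strict hyperbolicity

**Theorem 1.** *Let $p>1$. At every wave in $\mathcal W$, the four densities in (4.1) are local coordinates, and the system is strictly hyperbolic. Its speeds satisfy*

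$$\lambda_1<\lambda_2<c\,\frac{\eta_*-1}{\eta_*+1}<\lambda_3<c<\lambda_4,\qquad \eta_*=1+4c^2\,\overline{(1-\tau^2)/g}.$$

We prove this by following the signature of $\mathcal M_\eta$ as $\eta$ varies.

### 5.1 Three positive directions at $\eta=\eta_*$

**Lemma 2.** *$\mathcal M_{\eta_*}(P,0)>0$ for all $P\neq0$. In particular, $H(1)>0$ and $\Lambda(q^4)>0$ for $q\ne0$.*

*Proof.* Let $j=g'/g>0$ and $n=c^2/F\in(0,1)$. Since $2PP''=P'^2-\Delta$,

$$\frac{(P^2G)''}{G}+\Delta=3P'^2-6jPP'+\Big(\frac{15}4j^2-\frac{3g''}{2g}\Big)P^2.\tag{5.1}$$

By Lemma 1(c), $g''/g\le2(1-n)j^2$. So the coefficient of $P^2$ is at least $(\frac34+3n)j^2$. Lemma 1(a), with $q=P'$, gives

$$\tfrac14\overline{(P^2)''}+\tfrac14\Delta=\tfrac34\overline{P'^2}\ge\tfrac98\overline{(1-\tau^2)P'^2}.$$

Combining these with (3.2) and $g/c^2=(1-n)/n$, we obtain

$$\mathcal M_{\eta_*}(P,0)\ge3c^2\,\overline{\frac{1-\tau^2}{g}\Big[\frac{3+5n}{8n}P'^2-2jPP'+\frac{1+4n}4j^2P^2\Big]}.$$

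The bracket is positive definite in $(P',jP)$, because

$$(3+5n)(1+4n)-32n=20n^2-15n+3>0 .$$

For the last assertions take $P=q^2$, for which $\Delta=0$. ∎

### 5.2 Three positive directions at $\eta=-1$

Here $\mathcal M_{-1}=Q_\infty(P)+(\xi+P_1/2)^2$, where

$$Q_\infty(P)=c^2H(P^2)+3vP_2^2+2P_0P_2=\Lambda(P^2)-\tfrac14\Delta-\tfrac14P_1^2 .$$

**Lemma 3.** *$Q_\infty$ is positive definite on some two-dimensional subspace.*

*Proof.* We have $Q_\infty(1)>0$. Suppose that $Q_\infty\le0$ on

$$1^\perp=\{\phi:\ c^2H(\phi)+\phi_2=0\},$$

where $\phi=\phi_0+\phi_1y+\phi_2y^2$. The homogeneity of $f$ makes

$$S=(p+1)D+2RV'=2(p+1)E+2pbR+(p-1)c^2R^2$$

a quadratic polynomial. By (3.1), $H(S\phi)=(1-p)\overline\phi+2\overline{R\phi'}$ and $\overline S=(p+3)\overline D$. It follows that

$$Q_\infty(S,\phi)=2c^2\beta\,(\phi_1+\kappa\phi_2),\qquad \kappa=\frac{(p+3)(\overline D+c^2v)}{2c^2\beta}>0 .$$

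Thus $S\in1^\perp$. Since $S_1=2p\overline f-2c^2\beta$ and $S_2>0$, we also have $Q_\infty(S)>-4c^4\beta^2$. The Cauchy–Schwarz inequality on $1^\perp$ now gives

$$Q_\infty(\phi)\le-(\phi_1+\kappa\phi_2)^2\qquad\text{for all }\phi\in1^\perp.\tag{5.2}$$

Put $u=-H(y)/H(1)$, which is nonnegative by Lemma 1(b). Then $y+u\in1^\perp$, and (5.2) gives $c^2H((y+u)^2)\le-1$. As $H(1)>0$, there is $s\ge u$ with $c^2H((y+s)^2)=-1$.

So $\phi=(y+s)^2$ lies in $1^\perp$, and (5.2) gives $Q_\infty(\phi)\le-(2s+\kappa)^2<-s^2$. But Lemma 2 gives $Q_\infty(\phi)=\Lambda(\phi^2)-s^2>-s^2$, a contradiction. ∎

### 5.3 Two negative directions in between

**Lemma 4.** *For some $\eta_0\in(-1,\eta_*)$, the form $\mathcal M_{\eta_0}$ is negative definite on a two-dimensional subspace.*

*Proof.* Put $B^*=B+V'(B)/c^2<B$ and $A^*=A+V'(A)/c^2>A$. Let $X=R-B^*$ and $Z=R-A$. Then $c^2X=f-f(B)-V'$. The function $XZ^2(f-f(B))$ is nonnegative and vanishes at both ends, so (3.1) yields

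$$c^2H(X^2Z^2)<-\overline{(XZ^2)'}.$$

For $P=XZ$ this says that $\Lambda(P^2)<\frac12\overline{X^2-Z^2}=\frac12(A-B^*)P_1$. Define

$$\mathbf u=(P,\xi)=\big((R-B^*)(R-A),\ \tfrac12(B^*-A)\big).$$

Then $\Delta(P)=4\xi^2$, and so $\mathcal M_\eta(\mathbf u)<0$ for all $\eta$. Exchanging $A$ and $B$ shows the same for

$$\tilde{\mathbf u}=(\tilde P,\tilde\xi)=\big((R-A^*)(R-B),\ \tfrac12(A^*-B)\big).$$

Since $\xi<0<\tilde\xi$, some combination $\mathbf u+t\tilde{\mathbf u}$ with $t>0$ has zero last component. By Lemma 2, $\mathcal M_{\eta_*}$ is positive on it. This forces $\mathcal M_{\eta_*}(\mathbf u,\tilde{\mathbf u})>0$.

On the other hand,

$$\mathcal M_{-1}(\mathbf u,\tilde{\mathbf u})=c^2H(P\tilde P)+3v+P_0+\tilde P_0-(A-\beta)(\beta-B).$$

Here $H(P\tilde P)<0$ by (3.1). Both $P_0$ and $\tilde P_0$ are less than $-(A-\beta)(\beta-B)$. Finally, $v\le(A-\beta)(\beta-B)$ because $\overline w\ge0$. Hence $\mathcal M_{-1}(\mathbf u,\tilde{\mathbf u})<0$.

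The cross term therefore vanishes at some $\eta_0\in(-1,\eta_*)$, and the span of $\mathbf u,\tilde{\mathbf u}$ is the required subspace. ∎

*Proof of Theorem 1.* Consider the second smallest eigenvalue of $\mathcal M_\eta$. It is negative for large $|\eta|$, since $\frac14\Delta-\xi^2$ has signature $(2,2)$. By Lemmas 2–4 it is positive at $-1$, negative at $\eta_0$ and positive at $\eta_*$. So the quartic $\det\mathcal M_\eta$ has roots

$$\eta_4<-1<\eta_1<\eta_0<\eta_2<\eta_*<\eta_3 .$$

They give four distinct finite speeds $\lambda_i=c(\eta_i-1)/(\eta_i+1)$, ordered as stated. In particular the characteristic polynomial has degree four, so the Jacobian of the densities is invertible. ∎

## 6. Genuine nonlinearity

**Theorem 2.**

- (a) *For $1<p\le2$, the third field is genuinely nonlinear on all of $\mathcal W$. Along its integral curves, $\lambda_3$ increases strictly with $c$.*
- (b) *For every $p>1$, the second field fails to be genuinely nonlinear at some waves of arbitrarily small amplitude.*

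### 6.1 The derivative of a characteristic speed

Let $P$ be an eigenvector with $P_2=1$. A dot denotes the derivative along it, so that $\dot\sigma=1$. Put $\mathsf H=c^2H(P^2)$. By (4.2),

$$\mathsf H=2\zeta P_0-3v-mP_1^2,\qquad c^2\dot\beta=-mP_1,\qquad c^2\dot v=\zeta P_0-(3+\zeta)v .$$

Since $P$ is in the kernel of $Q$, the derivative of $Q(P)$ with the polynomial $P$ held fixed is zero. With $m_\zeta=dm/d\zeta=\frac12(1-\eta^{-2})$, this reads

$$(2P_0-m_\zeta P_1^2)\,c^2\dot\zeta=c^4\hat H(P^3)+(2-\zeta)\mathsf H+3c^2\dot v+(4m-2\zeta)P_1c^2\dot\beta .$$

Substituting $c^2\dot\zeta=(1+\zeta)^2c\dot\lambda-\zeta(1+\zeta)$, we find

$$c(1+\zeta)^2(2P_0-m_\zeta P_1^2)\,\dot\lambda=\mathcal N,$$

where

$$\begin{aligned}\mathcal N&=c^4\hat H(P^3)+9\zeta P_0-15v-3m(2m-\zeta)P_1^2\\&=c^4\hat H(P^3)+\tfrac92\mathsf H-\tfrac32v-\tfrac{3m}{2\eta}P_1^2 .\end{aligned}\tag{6.1}$$

### 6.2 The third field

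*Proof of Theorem 2(a).* For $\eta=\eta_3>\eta_*>1$, an eigenvector satisfies

$$0=Q(P)=\mathcal M_{\eta_*}(P,0)+\tfrac14(\eta-\eta_*)\Delta(P)+P_1^2/(4\eta).$$

Hence $\Delta(P)<0$ by Lemma 2, and we may normalize

$$P=\tilde y^2+d^2,\qquad d>0,$$

where $\tilde y$ is $R$ minus a constant. Also $2P_0-m_\zeta P_1^2=-\frac12\Delta+P_1^2/(2\eta^2)>0$. It remains to show that $\mathcal N>0$.

Write $Q=c^2H(P^2)+3vP_2^2+(\frac34+\frac1{4\eta})P_1^2+\frac\zeta2\Delta$. The polynomial $\tilde y^2-d^2$ is $\Delta$-orthogonal to $P$, so the equation $Q(P,\tilde y^2-d^2)=0$ gives

$$c^2H(d^4-\tilde y^4)=3v+\big(\tfrac34+\tfrac1{4\eta}\big)P_1^2.\tag{6.2}$$

Now use the identity

$$3P^2=\tfrac12(\tilde y+d)^4+\tfrac12(\tilde y-d)^4+4\tilde y^4+2(d^4-\tilde y^4).$$

With Lemma 1(d) and (6.2), it gives $3\mathsf H\ge6v+\frac32P_1^2$.

Next, $P^3$ is a positive multiple of $\int_0^{2\pi}(\tilde y\cos\theta+d\sin\theta)^6d\theta$. So $\hat H(P^3)\ge0$ by Lemma 1(d). Since $m/\eta=(1+\zeta)^2/(1+2\zeta)^2<1$, equation (6.1) yields $\mathcal N\ge\frac{15}2v>0$. ∎

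We record a further consequence of (6.2) and Lemma 1(d). For $p\le2$ and all real $R$,

$$P(R)\ge d^2\ge\frac1c\sqrt{\frac{3v}{H(1)}} .\tag{6.3}$$

### 6.3 The second field

*Proof of Theorem 2(b).* Take $r_0=1$ and $c=\varkappa a$. Let $a\to0$, with $\varkappa$ in a compact subset of $(0,\infty)$. By (3.3),

$$H(1)\to H_0:=\frac{(p-1)(2p+1)}{24p},\qquad H(y^2)\to\frac1p .$$

Put $P_2=1$, $\zeta=a^2\hat\zeta$ and $P_1=a^2\hat P_1$ in (4.2), and divide by $a^2$. At $a=0$ the equations reduce to

$$\hat\zeta=\varkappa^2(H_0P_0+1/p),\qquad \hat P_1=-\varkappa^2H(y)P_0,\qquad \varkappa^2H_0P_0^2=\tfrac32 .$$

Both solutions are nondegenerate, so they persist for small $a$. Since $\det\mathcal M_\eta\to(\eta^2-1)^2/16$, they correspond to $\eta_2$ and $\eta_3$. The one with $P_0<0$ has the smaller $\zeta$, and is $\eta_2$. For this solution (6.1) gives

$$\frac{\mathcal N}{a^2}\to6-\frac{9\varkappa}{p}\sqrt{\frac3{2H_0}} .$$

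The limit changes sign as $\varkappa$ varies, while $2P_0-m_\zeta P_1^2\to2P_0\ne0$. Hence, for each small $a$, $\dot\lambda_2$ vanishes at some $\varkappa$. ∎

## 7. Riemann problems and DSW fitting

### 7.1 Existence for every jump

By a *DSW from $r^-$ to $r^+$* we mean a simple wave of (4.1) in $\mathcal W$, given by $x/t=\lambda_3\in(s^-,s^+)$, with the following limits.

- As $x/t\to s^-$, both $A$ and $B$ tend to $r^-$, and $c\to c_-$ with $0<c_-^2<f'(r^-)$.
- As $x/t\to s^+$, the wave tends to a solitary wave on the background $r^+$, with some height $A_+$ and speed $c_+$.

As usual, the DSW determines the jump in mean velocity.

**Theorem 3.** *Let $1<p\le2$. For all $r^->r^+>0$ there is a DSW from $r^-$ to $r^+$. Across every DSW, $A$ and $c$ increase and $B$ decreases. The edge speeds satisfy*

$$s^-=\frac{c_-^3}{f'(r^-)},\qquad (s^+)^2=c_+^2=2\Phi[r^+,r^+,A_+],$$

*and, with a constant $\nu_p>0$ depending only on $p$,*

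$$s^-\ge\nu_p\,(r^-)^{(p-1)/2},\qquad (s^+)^2\ge\frac{\big(f(r^-)-f(r^+)\big)^2}{2\Phi(r^+|r^-)} .\tag{7.1}$$

The proof uses the following estimate, which is proved in Appendix B.

**Lemma 5.** *Let $1<p\le2$. If a wave in $\mathcal W$ has $D=c^2R^2-2\Phi(R|\rho)$ for some $\rho>0$, then $3v>\rho^4c^2H(1)$.*

*Proof of Theorem 3.* By scaling, take $r^-=1$. Along an integral curve of the third field, parametrized by $\sigma$,

$$\dot D(R)=2P(R)>0,\qquad \dot A=\frac{P(A)}{a\,g(A)}>0,\qquad \dot B=-\frac{P(B)}{a\,g(B)}<0 .\tag{7.2}$$

*Step 1: the harmonic edge.* Let $h_i=c^2H(y^i)$. In (4.2) put $P_2=1$, $P_0=a\hat P_0$, $P_1=a\hat P_1$ and $\zeta=h_2+a\hat\zeta$. After removing powers of $a$, the equations at $a=0$ are

$$\hat P_1=-\frac{h_1\hat P_0}{h_2+m},\qquad \hat\zeta=\tilde h\hat P_0,\qquad \tilde h\hat P_0^2=\tfrac32(1+h_2),\qquad \tilde h:=h_0-\frac{h_1^2}{h_2+m}.$$

By (3.3), $f'''\le0$ and $m\ge h_2/2$, we have $\tilde h\ge c^2f''^2/(24\Omega^3)>0$. So the solution with $\hat P_0>0$ continues analytically in $a$. It belongs to $\lambda_3$, because $\eta_*=1+2h_2+O(a^2)$.

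Thus the vector field (7.2) extends analytically to $a=0$. There $\dot a=\hat P_0/\Omega>0$ and $\lambda_3=c^3/f'(r_0)$. For each $c_-\in(0,\sqrt p)$, exactly one integral curve leaves the point $(A,B,c)=(1,1,c_-)$. We follow it for as long as it stays in $\mathcal W$.

*Step 2: the other end.* Let $C$ be the zero of $g$ in $(0,B)$ if there is one, and $C=0$ otherwise. Since $2E=D(0)=-ABg(0)$, we have $C>0$ exactly when $E>0$. The function $C$ is continuous, and it is nondecreasing by (7.2). Concavity of $g$ gives

$$g(B)\ge(B-C)\,g'(B).\tag{7.3}$$

We need two bounds. The first follows from $G''\ge0$ and $G'<0$. The second follows from the Cauchy–Schwarz and Jensen inequalities:

$$NH(1)\le\frac{|G'(B)|}{\pi a},\qquad Nv\ge\frac{\langle y\tau\rangle^2}{\langle\tau^2g^{1/2}\rangle}\ge\frac{a^2}{2\sqrt{g(r_0)}} .\tag{7.4}$$

Suppose that $c\to\infty$. Then $A\to\infty$, since $c^2<f'(A)$. For $A\ge2$ we have $a\ge\frac12$, $g(r_0)\le2A\le8a$ and

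$$g'(B)\le g'(0)=\frac{2}{p+1}\,\frac{A^{p-1}-B^{p-1}}{A-B}\le1 .$$

Then (6.3) and (7.2)–(7.4) give

$$\Big(\frac{dB}{dc}\Big)^2\ge\pi a\sqrt{\frac{B-C}{g'(B)g(r_0)}}\ge\frac\pi4\sqrt{B-C}.$$

So $B-C$ would vanish at a finite $c$, a contradiction. Hence $c$ is bounded.

Let $D_-$ be the initial value of $D$. Then $D-D_-$ is a nonnegative quadratic. Its leading coefficient is bounded, and so is its value at $B\in(0,1)$. Hence $E$ and $b$ are bounded, and therefore so is $A$.

The curve thus converges to a boundary point $(A_+,B_+,c_+)$. Either $B_+=0$, or $B_+>0$ and $g(B_+)=0$. In both cases $B-C\to0$, in the second case by (7.3).

Since $C\le B_+\le B$ all along the curve, continuous dependence on initial data shows that $B_+$ is a continuous function of $c_-$. Applying (7.3) at the initial point shows that $B_+\to1$ as $c_-\to\sqrt p$.

*Step 3: $B_+=0$ for small $c_-$.* First, $b\ge0$ implies $E<0$ in $\mathcal W$. Indeed, $D'$ is concave with $D'(0)=2b\ge0$ and $D'(B)>0$, so $D(0)<D(B)=0$.

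For $b\ge0$ define

$$\Theta=\max_{R\ge0}\big(E+bR-\Phi(R)\big).$$

The maximum is attained at $\rho=b^{1/p}$. Where $b>0$ and $\Theta=0$, Lemma 5 applies, and (6.3) gives $\dot\Theta=P(\rho)-\rho^2>0$. Where $b=0$, we have $\Theta=E<0$. So an integral curve cannot leave the set $\{b>0,\ \Theta>0\}$. In this set $C=0$, and hence a curve that enters it has $B_+=0$.

By (6.3) and (7.2), $da/dc\ge\sqrt{3v/H(1)}\big/(a\,g(A))$. As $(r_0,a,c)\to(1,0,0)$, this lower bound tends to

$$\frac{6}{\sqrt{p(p-1)(2p+1)}}>\frac32 .$$

Note that $|r_0-1|\le a$ on our curves. Fix a small $\delta$, depending only on $p$, and let $c_-\le\delta/12$. The curve then reaches $a=\delta$ with $c\le\frac34\delta$. At that point $b=\overline f-c^2\beta>0$ and

$$2\Theta\ge D(r_0)-c^2r_0^2=a^2g(r_0)-c^2r_0^2>0 .$$

Thus $B_+=0$ whenever $c_-\le\delta/12$.

*Step 4: conclusion.* By Steps 2 and 3, $B_+$ takes every value $r^+\in(0,1)$. For such a curve, the limit of $D$ has a double root at $r^+$. So the limiting wave is solitary, with $c_+^2=F(r^+)$, and $T\to\infty$, $\beta\to r^+$.

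By Theorem 2(a), $\lambda_3$ is strictly increasing, so $x/t=\lambda_3$ defines a self-similar solution. Since $\lambda_3<c$, the ratio $z$ has a limit. As $\dot T/T=\zeta/c^2$ and $T\to\infty$ on a bounded interval, $\zeta$ is unbounded. Hence $z\to1$ and $s^+=c_+$. The mean velocity has finite limits at both edges, because

$$\gamma=\lambda_3\beta-\int\beta\,d\lambda_3+\text{const}.$$

By Step 1, every DSW is one of these curves. Step 3 therefore gives $c_->\delta/12$, which is the first bound in (7.1).

For the second bound, note that at the two edges $D_\pm=c_\pm^2(R-r^\pm)^2-2\Phi(R|r^\pm)$. The polynomial $D_+-D_-$ is positive by (7.2). With $X=R-r^+$, it follows that

$$c_+^2X^2-2\big(f(r^-)-f(r^+)\big)X+2\Phi(r^+|r^-)>0$$

for all real $X$. The discriminant of this quadratic is therefore negative, which is the second bound. ∎

### 7.2 Comparison with DSW fitting

Take $r^-=1$, and let $\Gamma(\alpha)=2\alpha e^{\alpha-1}/(1+\alpha)$. The fitting formulas of [4] can be written as

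$$s^-_{\rm fit}=\frac{\sqrt p}{\alpha^3},\qquad s^+_{\rm fit}=\frac{\sqrt{f'(r^+)}}{\tilde\alpha},\qquad \frac1{\Gamma(\alpha)}=\Gamma(\tilde\alpha)=(r^+)^{(p-1)/2}.$$

As $r^+\to0$, they give $s^-_{\rm fit}\to0$ and $(s^+_{\rm fit})^2\to4p/e^2$. In contrast, (7.1) keeps $s^-$ away from zero and gives $\liminf(s^+)^2\ge(p+1)/(2p)$. For $p=3/2$ we have $5/6>6/e^2$. This proves the following.

**Corollary.** *For $1<p\le2$ and all sufficiently small $r^+/r^-$, DSW fitting underestimates the trailing-edge speed of every DSW of (4.1). For $p=3/2$ it also underestimates the leading-edge speed.*

This does not conflict with the agreement reported in [4], which concerns moderate jumps.

## 8. Conclusions and future challenges

In the present work we have answered the question raised in [4]. For every $p>1$, the modulation system is strictly hyperbolic at all positive periodic waves, but not all of its fields are genuinely nonlinear. For $1<p\le2$ the field that carries the DSW is genuinely nonlinear, and a DSW exists for every jump between positive strains.

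These results concern the modulation equations. We do not prove that solutions of (2.1), or of the lattice, converge to the DSW. Nor does hyperbolicity exclude the short-wave instabilities found in [7, 11]. Uniqueness of the DSW, genuine nonlinearity of the first and fourth fields, and DSWs for $p>2$ are not settled here. Waves in which particles lose contact are a further natural direction.

## Appendix A: Proof of Lemma 1(c) and (d)

**Part (c).** Let $\ell_1=R-B$, $\ell_2=A-R$ and $L=A-B$. Define

$$\alpha_1=2\int_0^1(1-t)f'(R-t\ell_1)\,dt,\qquad \alpha_2=2\int_0^1(1-t)f'(R+t\ell_2)\,dt .$$

Then

$$LF=\alpha_1\ell_1+\alpha_2\ell_2,\qquad LF'=\alpha_2-\alpha_1,\qquad LF''=\frac{2(\alpha_1-f')}{\ell_1}+\frac{2(\alpha_2-f')}{\ell_2}.$$

Consequently

$$2F'^2-FF''=\frac{2\alpha_1\alpha_2}{L\ell_1\ell_2}\Big(\frac{\ell_2f'}{\alpha_1}+\frac{\ell_1f'}{\alpha_2}-L\Big).\tag{A.1}$$

Put $k=f''(R)/f'(R)$ and $\mathcal E(s)=2(e^s-1-s)/s^2$. Since $f'$ is log-concave, $\alpha_1\le f'\mathcal E(-k\ell_1)$ and $\alpha_2\le f'\mathcal E(k\ell_2)$.

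Moreover, $1/\mathcal E(s)\ge1-s/3$. This is equivalent to $3+2s+s^2/2-(3-s)e^s\ge0$. The left side vanishes at $0$ together with two derivatives, and its third derivative is $se^s$, so the inequality holds.

The bracket in (A.1) is therefore at least $\ell_2(1+k\ell_1/3)+\ell_1(1-k\ell_2/3)-L=0$.

**Part (d).** For $p=2$, $g$ is linear. For $1<p<2$, $\Phi$ is a positive multiple of $\int_0^\infty R^3s^{p-2}(R+s)^{-1}ds$. The second divided difference of $R^3/(R+s)$ is $1-s^3/((A+s)(B+s)(R+s))$. Hence

$$g(R)=g(0)+\int_0^\infty\frac R{R+s}\,d\mu(s)\tag{A.2}$$

with a positive measure $\mu$. In both cases $g''\le0$. For $P=q^2$, the right side of (5.1) is then at least $3(P'-jP)^2$. So $H(q^4)\ge0$.

For the last assertion, by (3.2) it suffices to show that $(q^6g^{-5/2})''''\ge0$. By scaling and continuity we may assume $q'=1$ and $q(R)\neq0$. Expand

$$\frac{g(R+h)}{g(R)}=1+jh-g_2h^2+g_3h^3-g_4h^4+\cdots .$$

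By (A.2), $g_n=g(R)^{-1}\int s(R+s)^{-n-1}d\mu$. Thus $g_2,g_4\ge0$ and $g_3^2\le g_2g_4$. For $p=2$ all $g_n$ vanish.

Put $t=jq$. The coefficient of $h^4$ in $(1+h/q)^6\big(g(R+h)/g(R)\big)^{-5/2}$ is

$$\frac{5\,\Pi(t)}{128\,q^4}+\frac52(g_2k_2-g_3k_1+g_4)+\frac{35}8g_2^2,$$

where

$$\Pi=384-1280t+1680t^2-1008t^3+231t^4,\qquad k_1=\frac{6-\frac72t}{q},\qquad k_2=\frac{15-21t+\frac{63}8t^2}{q^2}.$$

With $s=t-1$,

$$\Pi=s^2(231s^2-84s+12)+(30s^2-20s+7)>0 .$$

Also,

$$g_2k_2-g_3k_1+g_4\ge g_2\big(k_2-\tfrac14k_1^2\big)=\frac{g_2}{q^2}\Big(6-\frac{21}2t+\frac{77}{16}t^2\Big)\ge0 .$$

All three quadratics used here have negative discriminant. ∎

## Appendix B: Proof of Lemma 5

By scaling, take $\rho=1$. Then $g(0)=2p/((p+1)AB)>0$, so $g>0$ on $[0,\infty)$. Since $D(1)=c^2>0$, we have $B<1<A$.

*First, $AB\ge1$.* The function $\psi(R)=\Phi(R|1)/R^2$ decreases on $(0,1)$, and $\psi(A)=\psi(B)$. By homogeneity,

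$$\psi(1/A)=(A-1)^2A^{1-p}\Phi[A,A,1]\ge(A-1)^2A^{-2}\Phi[1,1,A]=\psi(A).$$

Hence $B\ge1/A$.

*Second, $j_B:=g'(B)/g(B)\le\sqrt{A/8}$.* We use $\sinh((p-1)s)\le(p-1)\sinh s$ for $s\ge0$, together with $AB\ge1$. This gives

$$\frac{g'(0)}{g(0)}=\frac{AB}p\,\frac{A^{p-1}-B^{p-1}}{A-B}\le\frac{p-1}{p}AB\le\frac{AB}2 .$$

By concavity, $1/j_B\ge B+g(0)/g'(0)\ge B+2/(AB)\ge\sqrt{8/A}$.

*Third, $RG''\le-\frac52G'$.* We have $u:=Rg'/g\le1$. The Cauchy–Schwarz inequality in (A.2) gives $g\,(g'+\frac12Rg'')\ge Rg'^2$, which is also clear for $p=2$. Hence

$$\frac{RG''}{G}\le\frac{g'}{g}\Big(\frac{15}4u+3(1-u)\Big)\le\frac{15g'}{4g}=-\frac{5G'}{2G}.$$

Now put $Z=aj_B$. We use $\sqrt{1-\tau^2}/R\le(AB)^{-1/2}\le1$, the concavity bound $g(A)\le(1+2Z)g(B)$, and Bernoulli's inequality. They give

$$NH(1)\le\frac5{2\pi a}\big(G(B)-G(A)\big)\le\frac{15}{2\pi}\,\frac{j_BG(B)}{1+2Z}.$$

Concavity also gives $g(r_0)\le(1+Z)g(B)$ and

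$$c^2=D(1)\le(A-1)(1-B)\big(1+j_B(1-B)\big)g(B).$$

Together with the lower bound for $Nv$ in (7.4), these yield

$$\frac{c^2H(1)}{3v}\le\frac5\pi\,j_B\cdot\frac{(A-1)(1-B)}{a^2}\cdot\frac{\big(1+j_B(1-B)\big)\sqrt{1+Z}}{1+2Z}.$$

We have $1-B\le a$, since $A+B\ge2$, and $j_B(1-B)^2\le A(1-B)/2\le a$. Thus $(1+j_B(1-B))^2\le1+3Z$, and the last factor is at most $1$.

The middle factor decreases in $B$ for $B\ge1/A$, so it is at most $4A/(A+1)^2$. Finally, $A^{3/2}/(A+1)^2\le3\sqrt3/16$. Therefore

$$\frac{c^2H(1)}{3v}\le\frac5\pi\cdot\frac{3\sqrt3}{4\sqrt8}<1 .\qquad∎$$

## References

1. G. B. Whitham, *Linear and Nonlinear Waves*, Wiley, 1974.
2. A. V. Gurevich and L. P. Pitaevskii, Nonstationary structure of a collisionless shock wave, *Zh. Eksp. Teor. Fiz.* 65 (1973), 590.
3. G. A. El, Resolution of a shock in hyperbolic systems modified by weak dispersion, *Chaos* 15 (2005), 037103.
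4. S. Yang, G. Biondini, C. Chong and P. G. Kevrekidis, A regularized continuum model for travelling waves and dispersive shocks of the granular chain, *J. Nonlinear Waves* 1 (2025), e2; arXiv:2411.17874.
5. S. Yang et al., First-order continuum models for nonlinear dispersive waves in the granular crystal lattice, arXiv:2507.07571.
6. C. Chong, P. G. Kevrekidis, G. Biondini and W. Reichel, Traveling and dispersive shock waves in a two-dimensional Fermi–Pasta–Ulam–Tsingou lattice, arXiv:2606.30353.
7. M. A. Hoefer and A. Vainchtein, Whitham modulation equations for the regularized Boussinesq equation with cubic nonlinearity, arXiv:2605.12900.
8. V. M. Hur and A. K. Pandey, Modulational instability in nonlinear nonlocal equations of regularized long wave type, arXiv:1510.04717.
9. S. Benzoni-Gavage, C. Mietka and L. M. Rodrigues, Modulated equations of Hamiltonian PDEs and dispersive shocks, arXiv:1911.10067.
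10. P. Rosenau, Dynamics of nonlinear mass-spring chains near the continuum limit, *Phys. Lett. A* 118 (1986), 222.
11. J. C. Bronski, V. M. Hur and S. L. Wester, Superharmonic instability for regularized long-wave models, arXiv:2105.15099.
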